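\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FM}{\operatorname{FM}}
\newcommand{\zxz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
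\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Modularity of formal Siegel modular forms]{An elementary proof of the modularity of formal Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier and Raum showed that formal Siegel modular forms of cogenus $1$ for an arithmetic subgroup of the symplectic group of genus $n$ are classical, under a hypothesis on the affine covering number of the modular variety. Fan removed this hypothesis for $n\geq 2$, and Pollack developed an analytic approach to such results. We give a short elementary proof of the unconditional statement. It rests on a single induction over the Fourier-Jacobi index, which does not distinguish between cusp forms and other forms. The only tools are Fourier series and Siegel's fundamental domain in genus $n-1$.
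\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$, and consider a Siegel modular form $f$ of weight $k$ for $\Gamma_n=\Symp_n(\Z)$. Splitting off the last row and column of the variable $\tau$ in the Siegel upper half space $\H_n$, we may group its Fourier series $\sum_T a(T)e(\tr T\tau)$ according to the last diagonal entry $m=T_{nn}$. The result is the Fourier-Jacobi expansion of cogenus $1$,
\begin{align}
\label{eq:intro1}
f(\tau)=\sum_{m\geq 0}\phi_m(\tau_1,\tau_{12})\,e(m\tau_2),\qquad
\tau=\zxz{\tau_1}{\tau_{12}}{{}^t\tau_{12}}{\tau_2},\quad \tau_1\in \H_{n-1}.
\end{align}
Each $\phi_m$ is a Jacobi form of index $m$, and
\begin{align}
\label{eq:intro2}
a({}^tuTu)=\det(u)^k a(T)\qquad\text{for $u\in \GL_n(\Z)$.}
\end{align}
Both properties are meaningful even if the sum over $m$ diverges. A series that has them is known as a \emph{symmetric formal Fourier-Jacobi series}.

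Such series always converge. For $n=2$ this goes back to Aoki \cite{Ao}, and for general $n$ it is due to Bruinier and Raum \cite{BR1}, \cite{BR3}. Paramodular groups are treated in \cite{IPY} and \cite{AIP}, unitary groups in \cite{Xia} and \cite{Rau}, and a cohomological point of view is developed in \cite{Fl}. Much of the interest in these results is due to their role in the proof of Kudla's modularity conjecture for special cycles, see \cite{BR1}.

Now let $\Gamma\subset\Symp_n(\Q)$ be an arithmetic subgroup, and let $X_\Gamma^*$ be the Satake compactification of $X_\Gamma=\Gamma\bs\H_n$. In \cite{BR2}, Bruinier and Raum introduced the space $\FM_k^{(n,1)}(\Gamma)$ of \emph{formal Siegel modular forms} of weight $k$ and cogenus $1$. An element consists of one formal Fourier-Jacobi series for each rational boundary component of degree $n-1$. These series are permuted by $\Gamma$, and their Fourier expansions match at the boundary components of degree $0$, see Definition~\ref{def:fm}. The aim of this note is a short proof of the following result (see Theorem~\ref{thm:main}).

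\begin{theorem}
\label{thm:intro}
For every $n\geq 2$, every $k\in\Z$, and every arithmetic subgroup $\Gamma\subset \Symp_n(\Q)$, Fourier-Jacobi expansion defines an isomorphism
\[
M_k(\Gamma)=H^0(X_\Gamma^*,\omega^{\otimes k})\longrightarrow \FM_k^{(n,1)}(\Gamma).
\]
\end{theorem}

The main theorem of \cite{BR2}, Theorem~1.2 there, reaches this conclusion if the affine covering number of $X_\Gamma$ is at most $\frac{n(n+1)}{2}-2$. That hypothesis cannot hold for $n=1$, so Theorem~\ref{thm:intro} contains their theorem in full. They verify the hypothesis for $2\leq n\leq 4$. Their proof passes through toroidal compactifications, the comparison theorem for formal complex spaces, and Raynaud's Lefschetz theorem. The hypothesis was removed by Fan \cite{Fan}, using formal rational functions, a theorem of van der Geer on complete subvarieties, and the congruence subgroup property. Thus it is only the proof of Theorem~\ref{thm:intro} that is new.

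The closest earlier work is that of Pollack. He treated cuspidal Siegel modular forms in \cite{Po1}, and arbitrary holomorphic forms on a large class of tube domains in \cite{Po2}. For the symplectic group his adelic definition amounts essentially to the data in Lemma~\ref{lem:coeff} below. He reduces to the cuspidal case by means of the Koecher principle and proves a quantitative Sturm bound for Jacobi cusp forms. He then combines this bound with reduction theory for the matrices $T$ in an induction over ranges of $\det T$, and obtains polynomial growth of the $a(T)$.

We follow Pollack in estimating the coefficients inductively, playing the Jacobi transformation law against the symmetry \eqref{eq:intro2}. The simplification comes from measuring $T$ by its trace and asking only for subexponential growth, which is all that convergence requires. In the setting of \eqref{eq:intro1}, fix a small $c>0$ and put
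\[
B_m=\sup\{|a(T)|\,e^{-c\tr T}\mid\; T_{nn}=m\}.
\]
This is finite because $\phi_m$ is holomorphic. If $\tr T<nm$, then some diagonal entry $m'$ of $T$ is less than $m$, and a permutation of the coordinates shows that $T$ contributes at most $B_{m'}$. If $\tr T\geq nm$ and $m$ is large, then the transformation law of $\phi_m$ shows that $T$ contributes at most $B_m/2$. So for large $m$ the number $B_m$ does not exceed the maximum of its predecessors, and the sequence is bounded.

In this argument singular matrices $T$ play no special role, so no reduction to cusp forms is needed. Permutations replace the reduction theory for $T$. There is no Sturm bound to prove, no series is divided into a main part and a tail, and no constants accumulate during the induction. Two further ideas have earlier sources. Exchanging diagonal entries in order to pass to a smaller index is the basis of Aoki's dimension estimate \cite{Ao}. Bounding a supremum by a fraction of itself with the help of a fundamental domain is familiar from Siegel's proof that spaces of modular forms have finite dimension.

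Section~\ref{sect:2} fixes notation and contains a lemma on the action of the Jacobi group. In Section~\ref{sect:3} we recall the definition of formal Siegel modular forms and express it in terms of Fourier coefficients. The estimate and the proof of the theorem are in Section~\ref{sect:4}. From \cite{BR2} the proof takes only the definitions.

\section{The Siegel modular group}
\label{sect:2}

Throughout, $n\geq 2$ and $k$ are fixed integers. We write $e(x)=e^{2\pi i x}$ and $T[u]={}^tuTu$, and we put $E_{nn}=\diag(0,\dots,0,1)$. The group $G=\Symp_n(\R)$ contains the matrices
\[
\sigma(b)=\zxz{1_n}{b}{0}{1_n},\qquad \rho(u)=\zxz{u}{0}{0}{{}^tu^{-1}}
\]
for $b\in\Sym_n(\R)$ and $u\in\GL_n(\R)$. They act on $\H_n$ by $\tau\mapsto \tau+b$ and $\tau\mapsto\tau[{}^tu]$.

\subsection{Boundary components}
\label{sect:2.1}

Boundary components serve only as labels here. The rational boundary components $F$ of degree $d$ correspond to the isotropic subspaces $U(F)$ of dimension $n-d$ in the symplectic space $\Q^{2n}$ of row vectors, with $U(gF)=U(F)g^{-1}$ for $g\in\Symp_n(\Q)$. They form a set $I_d$. Thus $I_{n-1}$ is the set of lines and $I_0$ the set of Lagrangian subspaces. For $F\in I_{n-1}$ and $E\in I_0$ we write $F>E$ if $U(F)\subset U(E)$.

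The standard components $F_{n-1}>F_0$ correspond to the span of the last basis vector and to the span of the last $n$ basis vectors. Every pair $F>E$ has the form $gF_{n-1}>gF_0$ with $g\in\Gamma_n$. Indeed, a generator of $U(F)\cap\Z^{2n}$ extends to a basis of $U(E)\cap\Z^{2n}$, and this extends to a symplectic basis of $\Z^{2n}$.

Let $G_F\subset G$ be the stabilizer of $F$, and let $G_F'$ be the center of its unipotent radical. Explicitly, $G'_{gF}=gG_F'g^{-1}$ and
\[
G'_{F_{n-1}}=\{\sigma(xE_{nn})\mid\; x\in\R\},\qquad G'_{F_0}=\{\sigma(b)\mid\; b\in\Sym_n(\R)\}.
\]
The \emph{Jacobi group} $\Gamma_n^J=\Gamma_n\cap G_{F_{n-1}}$ consists of the matrices in $\Gamma_n$ with last row $\pm(0,\dots,0,1)$. It centralizes $G'_{F_{n-1}}$. We embed $\Gamma_{n-1}$ into $\Gamma_n^J$ by letting it fix the $n$-th and the $2n$-th basis vector. For $\gamma\in\Gamma_{n-1}$ and $\tau$ as in \eqref{eq:intro1}, the upper left block of $\gamma\tau$ is then $\gamma\tau_1$.

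\subsection{Siegel modular forms}

For $g=\kzxz{a}{b}{c}{d}\in G$ put $j(g,\tau)=\det(c\tau+d)$ and
\[
(f\mid_k g)(\tau)=j(g,\tau)^{-k}f(g\tau).
\]
Let $\Gamma\subset\Symp_n(\Q)$ be \emph{arithmetic}, meaning commensurable with $\Gamma_n$, and put $\Gamma_F=\Gamma\cap G_F$ and $\Gamma_F'=\Gamma\cap G_F'$. The latter group is a lattice in $G_F'$. We let $M_k(\Gamma)$ be the space of holomorphic functions $f$ on $\H_n$ with $f\mid_k\gamma=f$ for all $\gamma\in\Gamma$. As $n\geq 2$, such functions are regular at the boundary. So this is the space of global sections of the sheaf $\omega^{\otimes k}$ of weight $k$ modular forms on $X_\Gamma^*$.

\subsection{Reduction under the Jacobi group}

We use the following classical property of Siegel's fundamental domain, see \cite[Chapter~I, \S2]{Fr} or \cite[Chapter~I, \S3]{Kl}. For $n=2$ it follows from the usual fundamental domain for $\SL_2(\Z)$.

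\begin{theorem}[Siegel]
\label{thm:siegel}
There is a $\delta>0$, depending only on $n$, such that for every $\tau_1\in\H_{n-1}$ some $\gamma\in\Gamma_{n-1}$ satisfies $\Im(\gamma\tau_1)>\delta\cdot 1_{n-1}$.
\end{theorem}

We fix such a $\delta$ from now on.

\begin{lemma}
\label{lem:red}
Let $K\subset\H_n$ be compact. There is a $C>0$ such that for every $\tau\in K$ one can find $h\in\Gamma_n^J$ with $|j(h,\tau)|^{-k}\leq C$ and
\begin{align}
\label{eq:red}
2\pi\tr\big(S\Im(h\tau)\big)\geq \eta\,\big(\tr S-\tfrac34 nS_{nn}\big)
\end{align}
for all positive semidefinite $S\in\Sym_n(\R)$ and all $0<\eta\leq\delta$.
\end{lemma}

\begin{proof}
For $\tau\in K$ choose $\gamma\in\Gamma_{n-1}$ such that $v_1=\Im(\gamma\tau_1)>\delta\cdot1_{n-1}$. This condition is open in $\tau$, so finitely many $\gamma$ suffice for all of $K$. Let $C$ be a common bound on $K$ for the corresponding functions $|j(\gamma,\tau)|^{-k}$.

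Completing the square in the positive definite form $\Im(\gamma\tau)$ gives a $\lambda\in\R^{n-1}$ such that
\[
\Im(\gamma\tau)[w]\geq v_1[x+\xi\lambda]\qquad\text{for all $w=\left(\begin{smallmatrix}x\\ \xi\end{smallmatrix}\right)$ with $x\in\R^{n-1}$ and $\xi\in\R$.}
\]
Choose $\mu\in\Z^{n-1}$ such that the entries of $\lambda'=\lambda+\mu$ lie in $[-\frac12,\frac12]$. Put $u=\kzxz{1_{n-1}}{0}{{}^t\mu}{1}$ and $h=\rho(u)\gamma\in\Gamma_n^J$. Then $j(h,\tau)=j(\gamma,\tau)$, and
\[
\Im(h\tau)[w]=\Im(\gamma\tau)[{}^tu\,w]\geq v_1[x+\xi\lambda']\geq\delta\,|x+\xi\lambda'|^2,
\]
where $|\cdot|$ is the Euclidean norm. Since $|x|^2\leq 2|x+\xi\lambda'|^2+2\xi^2|\lambda'|^2$ and $|\lambda'|^2\leq\frac{n-1}{4}$, we get
\[
2\pi\Im(h\tau)[w]\geq 2\eta\,|x+\xi\lambda'|^2\geq\eta\,\big(|x|^2-\tfrac{n-1}{2}\xi^2\big)=\eta\,\big(|w|^2-\tfrac{n+1}{2}\xi^2\big).
\]
Now $\frac{n+1}{2}\leq\frac34n$, because $n\geq 2$. Hence $2\pi\Im(h\tau)-\eta(1_n-\frac34nE_{nn})$ is positive semidefinite. Its product with $S$ therefore has non-negative trace, which is \eqref{eq:red}.
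\end{proof}

\section{Formal Siegel modular forms}
\label{sect:3}

We state the definitions of \cite[Section~3.1]{BR2} for cogenus $1$ and then pull all series back to the standard boundary component. Let $\Gamma\subset\Symp_n(\Q)$ be an arithmetic subgroup.

\subsection{Formal Fourier-Jacobi series}

Let $F=gF_{n-1}$ with $g\in\Gamma_n$. A unitary character $t$ of $G_F'$ has the form $g\sigma(xE_{nn})g^{-1}\mapsto e(mx)$. The real number $m$ does not depend on the choice of $g$, and we call it the \emph{index} of $t$.

\begin{definition}
\label{def:ffj}
A \emph{formal Fourier-Jacobi series} of weight $k$ for $F$ and $\Gamma$ is a formal sum $\sum_t f_t$ over the characters $t$ of $G_F'/\Gamma_F'$ of non-negative index. Its terms are holomorphic functions on $\H_n$ such that
\[
f_t\mid_k h=t(h)f_t\quad\text{for $h\in G_F'$},\qquad\qquad f_t\mid_k\gamma=f_t\quad\text{for $\gamma\in\Gamma_F$}.
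\]
\end{definition}

In the general definition of \cite{BR2} the group $\Gamma_F$ also acts on the characters $t$. In cogenus $1$ this action is trivial, since $\Gamma_F$ acts on the line $G_F'$ by positive scalars and preserves a lattice.

Let $E\in I_0$ with $F>E$. Each $f_t$ is invariant under $\Gamma_E'\subset\Gamma_F$. It is therefore the sum of a normally convergent Fourier series $\sum_s f_s$, where $s$ runs through the characters of $G_E'/\Gamma_E'$ that restrict to $t$, and $f_s\mid_k h=s(h)f_s$ for $h\in G_E'$. The formal sum of all $f_s$, for all $t$, is the \emph{formal Fourier expansion} at $E$.

Applying an element $g\in\Symp_n(\Q)$ term by term produces a formal Fourier-Jacobi series for $g^{-1}F$ and $g^{-1}\Gamma g$. Its formal Fourier expansion at $g^{-1}E$ is $\sum_s f_s\mid_k g$. If $g\in\Gamma_n$, then every term $f_t$ keeps its index.

\begin{definition}
\label{def:fm}
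The space $\FM_k^{(n,1)}(\Gamma)$ of \emph{formal Siegel modular forms} consists of the families $(f_F)_{F\in I_{n-1}}$, with $f_F$ a formal Fourier-Jacobi series of weight $k$ for $F$ and $\Gamma$, such that
\begin{itemize}
\item[(i)] $f_F\mid_k\gamma=f_{\gamma^{-1}F}$ whenever $\gamma\in\Gamma$;
\item[(ii)] $f_F$ and $f_{F'}$ have the same formal Fourier expansion at $E\in I_0$ whenever $F>E$ and $F'>E$.
\end{itemize}
\end{definition}

\subsection{Formal Fourier coefficients}
\label{sect:3.2}

Choose a normal subgroup $\Gamma'\subset\Gamma_n$ of finite index $N$ which is contained in $\Gamma$. Then $\sigma(Nb)=\sigma(b)^N\in\Gamma'$ for all $b\in\Sym_n(\Z)$. Let
\[
\Lambda=\{T\in\Sym_n(\Q)\mid\;\text{$NT$ is half-integral}\}
\]
be the lattice dual to $N\Sym_n(\Z)$. Write $\Lambda^+$ for the set of its positive semidefinite elements, and $\Lambda^+_m$ for the set of $T\in\Lambda^+$ with $T_{nn}=m$. The entries of $T\in\Lambda^+$ are bounded in absolute value by $\tr T$. So the number of $T\in\Lambda^+$ with $\tr T\leq X$ grows polynomially in $X$, and
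\begin{align}
\label{eq:sum}
\sum_{T\in\Lambda^+}e^{-\eps\tr T}<\infty\qquad\text{for every $\eps>0$.}
\end{align}

Fix $(f_F)\in\FM_k^{(n,1)}(\Gamma)$. For $g\in\Gamma_n$, the pull back $f_{gF_{n-1}}\mid_k g$ is a formal Fourier-Jacobi series for $F_{n-1}$ and the group $g^{-1}\Gamma g\supset\Gamma'$. Denote its term of index $m$ by $f_{g,m}$, with $f_{g,m}=0$ if there is no such term. This function is periodic under $N\Sym_n(\Z)$ and satisfies $f_{g,m}(\tau+xE_{nn})=e(mx)f_{g,m}(\tau)$. Hence it has an expansion
\begin{align}
\label{eq:four}
f_{g,m}(\tau)=\sum_{\substack{T\in\Lambda\\ T_{nn}=m}}a_g(T)\,e(\tr T\tau),
\end{align}
which converges absolutely on $\H_n$. This defines $a_g(T)$ for all $T\in\Lambda$, and $a_g(T)=0$ if $T_{nn}<0$. We put
\[
A(T)=\sup_{g\in\Gamma_n}|a_g(T)|.
\]

\begin{lemma}
\label{lem:coeff}
\begin{itemize}
\item[(i)] The function $f_{g,m}$ depends only on $m$ and the coset $\Gamma'g$. In particular, $A(T)$ is finite.
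\item[(ii)] For $h\in\Gamma_n^J$ we have $f_{g,m}\mid_k h=f_{gh,m}$.
\item[(iii)] For $u\in\GL_n(\Z)$ we have $A(T[u])=A(T)$.
\item[(iv)] If $A(T)\neq0$, then $T\in\Lambda^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $F=gF_{n-1}$. For $\gamma\in\Gamma'$, Definition~\ref{def:fm}~(i) gives $f_{\gamma F}\mid_k\gamma g=f_F\mid_k g$, which proves (i). For $h\in\Gamma_n^J$ we have $ghF_{n-1}=F$, and so $f_{ghF_{n-1}}\mid_k gh=(f_F\mid_k g)\mid_k h$. Comparing the terms of index $m$ proves (ii).

For (iii) let $g'=g\rho(u)$, $F'=g'F_{n-1}$, and $E=gF_0=g'F_0$. By Definition~\ref{def:fm}~(ii), the series $f_F$ and $f_{F'}$ have a common formal Fourier expansion at $E$. Its pull backs by $g$ and by $g'$ are $\sum_T a_g(T)e(\tr T\tau)$ and $\sum_T a_{g'}(T)e(\tr T\tau)$. Since
\[
e(\tr T\tau)\mid_k\rho(u)=\det(u)^k\,e(\tr T[u]\tau),
\]
we find $a_{g'}(T[u])=\det(u)^ka_g(T)$. Now take absolute values and the supremum over $g$.

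Finally, suppose that $A(T)\neq0$. A primitive vector $x\in\Z^n$ is the last column of some $u\in\GL_n(\Z)$. By (iii) we have $A(T[u])\neq0$, and so $T[x]=T[u]_{nn}\geq0$. This proves (iv).
\end{proof}

\section{Convergence and modularity}
\label{sect:4}

\subsection{Growth of the Fourier coefficients}

We keep the notation of Section~\ref{sect:3.2}. The indices $m$ and $m'$ now run through $\frac1N\Z_{\geq0}$.

\begin{proposition}
\label{prop:growth}
For every $c>0$ the function $A(T)e^{-c\tr T}$ is bounded on $\Lambda^+$.
\end{proposition}

\begin{proof}
We may assume that $c=8\eps$ with $0<9\eps\leq\delta$. Put
\[
B_m=\sup_{T\in\Lambda_m^+}A(T)\,e^{-8\eps\tr T}.
\]
For fixed $m$ there are only finitely many series \eqref{eq:four}, and they converge absolutely at $\tau=\frac{8\eps i}{2\pi}1_n$. Hence $B_m$ is finite. We have to bound it independently of $m$.

Let $K$ be the compact set of all $b+\frac{\eps i}{2\pi}1_n$, where $b\in\Sym_n(\R)$ has entries in $[0,N]$. Let $C$ be as in Lemma~\ref{lem:red}. Given $\tau\in K$, choose $h$ as in that lemma. For every $g\in\Gamma_n$ we have $f_{g,m}=f_{gh^{-1},m}\mid_k h$ by Lemma~\ref{lem:coeff}~(ii). We estimate the Fourier series of $f_{gh^{-1},m}$ at $h\tau$ term by term, using Lemma~\ref{lem:coeff}~(iv) and \eqref{eq:red} with $\eta=9\eps$:
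\begin{align*}
|f_{g,m}(\tau)|&\leq C\sum_{S\in\Lambda_m^+}A(S)\,e^{-2\pi\tr(S\Im(h\tau))}\\
&\leq C\sum_{S\in\Lambda_m^+}B_m\,e^{8\eps\tr S}\,e^{-9\eps(\tr S-\frac34nm)}
\;\leq\; C'B_m\,e^{\frac{27}{4}\eps nm}.
\end{align*}
Here $C'=C\sum_{S\in\Lambda^+}e^{-\eps\tr S}$ is finite by \eqref{eq:sum}, and it is independent of $g$, $m$, and $\tau$. For $T\in\Lambda_m^+$, the coefficient $a_g(T)$ is the mean value of $f_{g,m}(\tau)e(-\tr T\tau)$ over $K$, and $|e(-\tr T\tau)|=e^{\eps\tr T}$ on $K$. Therefore
\begin{align}
\label{eq:key}
A(T)\,e^{-8\eps\tr T}\leq C'B_m\,e^{\frac{27}{4}\eps nm-7\eps\tr T}.
\end{align}

Choose $m_0>0$ with $C'e^{-\eps nm_0/4}\leq\frac12$. Let $m\geq m_0$ and $T\in\Lambda_m^+$. If $\tr T\geq nm$, then \eqref{eq:key} gives
\[
A(T)\,e^{-8\eps\tr T}\leq C'e^{-\eps nm/4}B_m\leq\tfrac12B_m.
\]
If $\tr T<nm$, then $T$ has a diagonal entry $m'<m$. For a suitable permutation matrix $u$ we then have $T[u]\in\Lambda^+_{m'}$ and $\tr T[u]=\tr T$, so Lemma~\ref{lem:coeff}~(iii) gives
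\[
A(T)\,e^{-8\eps\tr T}\leq B_{m'}.
\]
Thus $B_m\leq\max\big(\frac12B_m,\,\max_{m'<m}B_{m'}\big)$. Since $B_m$ is finite, it follows that
\[
B_m\leq\max_{m'<m}B_{m'}\qquad\text{for all $m\geq m_0$.}
\]
By induction, every $B_m$ is at most the maximum of the finitely many $B_{m'}$ with $m'<m_0$.
\end{proof}

\subsection{The modularity theorem}

It remains to sum the series and to see that the sum is the same for all boundary components.

\begin{theorem}
\label{thm:main}
Let $n\geq2$, let $k\in\Z$, and let $\Gamma\subset\Symp_n(\Q)$ be an arithmetic subgroup. The map $M_k(\Gamma)\to\FM_k^{(n,1)}(\Gamma)$, which sends a modular form to the family of its Fourier-Jacobi expansions, is an isomorphism.
\end{theorem}

\begin{proof}
A modular form is the sum of any one of its Fourier-Jacobi expansions, so the map is injective. To prove surjectivity, let $(f_F)\in\FM_k^{(n,1)}(\Gamma)$.

Let $y>0$. On the set where $2\pi\Im(\tau)\geq y\cdot 1_n$, each of the series $\sum_Ta_g(T)e(\tr T\tau)$ is dominated by $\sum_{T\in\Lambda^+}A(T)e^{-y\tr T}$. This sum is finite by Proposition~\ref{prop:growth} with $c=y/2$ and by \eqref{eq:sum}. Hence these series converge normally on $\H_n$. By Section~\ref{sect:2.1}, every pair $F>E$ equals $gF_{n-1}>gF_0$ for some $g\in\Gamma_n$. Applying $g^{-1}$, we see that $f_F$ converges normally to a holomorphic function $\Phi_F$ on $\H_n$, and that the formal Fourier expansion of $f_F$ at $E$ converges normally to the same function.

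If the lines $U(F)$ and $U(F')$ are orthogonal for the symplectic form, then they lie in a common rational Lagrangian subspace $U(E)$. In this case Definition~\ref{def:fm}~(ii) gives $\Phi_F=\Phi_{F'}$. But for any two lines in $\Q^{2n}$ there is a line orthogonal to both, because $2n>2$. So $\Phi=\Phi_F$ is independent of $F$. For $\gamma\in\Gamma$, Definition~\ref{def:fm}~(i) now yields
\[
\Phi\mid_k\gamma=\Phi_F\mid_k\gamma=\Phi_{\gamma^{-1}F}=\Phi.
\]
Thus $\Phi\in M_k(\Gamma)$. By the uniqueness of Fourier expansions on the circle $G_F'/\Gamma_F'$, its Fourier-Jacobi expansion at $F$ is $f_F$ for every $F\in I_{n-1}$.
\end{proof}

\begin{remark}
i) The proof of Proposition~\ref{prop:growth} works because the factor $\frac34$ in \eqref{eq:red} is less than $1$. The constants $8$ and $9$ are chosen so that $\frac34\cdot9<8-1$. For $n=1$ there is no such gain, and the theorem is false.

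ii) The theorem on paramodular forms of square-free level in \cite[Section~4.4]{BR2} is deduced there from the case $n=2$ of Theorem~\ref{thm:main}. In that case the only reduction theory used above is that of $\SL_2(\Z)$.
\end{remark}

\begin{thebibliography}{BR3}

\bibitem[Ao]{Ao} \emph{H. Aoki}, Estimating Siegel modular forms of genus $2$ using Jacobi forms, J. Math. Kyoto Univ. {\bf 40} (2000), 581--588.

\bibitem[AIP]{AIP} \emph{H. Aoki, T. Ibukiyama, and C. Poor}, Formal series of Jacobi forms, preprint (2024), arXiv:2412.18746.

\bibitem[BR1]{BR1} \emph{J. H. Bruinier and M. Raum}, Kudla's modularity conjecture and formal Fourier-Jacobi series, Forum Math. Pi {\bf 3} (2015), 30 pp.

\bibitem[BR2]{BR2} \emph{J. H. Bruinier and M. Raum}, Formal Siegel modular forms for arithmetic subgroups (2024), arXiv:2402.06572.

\bibitem[BR3]{BR3} \emph{J. H. Bruinier and M. Raum}, Correction to ``Kudla's modularity conjecture and formal Fourier-Jacobi series'', preprint (2025), arXiv:2510.05031.

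\bibitem[Fan]{Fan} \emph{H. Fan}, On the cohomological dimension of Siegel modular varieties and the modularity of formal Siegel modular forms, preprint (2025), arXiv:2511.00799.

\bibitem[Fl]{Fl} \emph{M. Flores}, Modularity of formal Fourier-Jacobi series from a cohomological point of view, preprint (2024), arXiv:2411.12691.

\bibitem[Fr]{Fr} \emph{E. Freitag}, Siegelsche Modulfunktionen, Grundlehren der mathematischen Wissenschaften {\bf 254}, Springer-Verlag (1983).

\bibitem[IPY]{IPY} \emph{T. Ibukiyama, C. Poor, and D. Yuen}, Jacobi forms that characterize paramodular forms, Abh. Math. Semin. Univ. Hambg. {\bf 83} (2013), 111--128.

\bibitem[Kl]{Kl} \emph{H. Klingen}, Introductory lectures on Siegel modular forms, Cambridge Studies in Advanced Mathematics {\bf 20}, Cambridge University Press (1990).

\bibitem[Po1]{Po1} \emph{A. Pollack}, Automatic convergence for Siegel modular forms, preprint (2024), arXiv:2408.16392.

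\bibitem[Po2]{Po2} \emph{A. Pollack}, Automatic convergence for holomorphic modular forms, preprint (2026), arXiv:2603.00838.

\bibitem[Rau]{Rau} \emph{M. Raum}, The geometric unitary Kudla conjecture, preprint (2026), arXiv:2603.04282.

\bibitem[Xia]{Xia} \emph{J. Xia}, Some cases of Kudla's modularity conjecture for unitary Shimura varieties, Forum Math. Sigma {\bf 10} (2022).

\end{thebibliography}
\end{document}
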